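\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\JH}{\mathcal{L}}
\newcommand{\WP}{\overline{W}}
\newcommand{\pa}{(13\text{-}2)}
\newcommand{\pb}{(2\text{-}31)}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\veh}{veh}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\title[Descent Polynomials of Orbits]{Descent Polynomials of Orbits by Induction on the Greatest Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that every set of permutations invariant under the modified Foata-Strehl action has a descent polynomial with a nonnegative expansion in the basis $\{t^i(1+t)^{n-1-2i}\}$, with coefficients given by peaks, and that stack sorting is constant on orbits. We prove both statements by a single induction, in which the greatest letter of a permutation is deleted. The proof uses no trees, no orbit representatives and no commutativity of the generators.

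The same induction gives the invariance of the patterns $\pa$ and $\pb$, the expansion for sign-graded posets, and the equidistribution of descents and vertices of even height.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
By a \emph{word} we mean a finite sequence $\pi=a_1a_2\cdots a_n$ of distinct integers, and $\sym_n$ is the set of words with letters $1,\ldots,n$. Put
$$
\des(\pi)=|\{i: a_i>a_{i+1}\}|, \qquad \peak(\pi)=|\{i : 1<i<n,\ a_{i-1}<a_i>a_{i+1}\}|.
$$
The \emph{descent polynomial} and the \emph{peak polynomial} of a finite set $T$ of words are
$$
W(T;t)=\sum_{\pi\in T}t^{\des(\pi)} \quad\text{and}\quad \WP(T;t)=\sum_{\pi\in T}t^{\peak(\pi)}.
$$
Thus $W(\sym_n;t)$ is the Eulerian polynomial. Foata and Sch\"utzenberger \cite{FSc} showed that it is a nonnegative combination of the polynomials $t^i(1+t)^{n-1-2i}$, so that its coefficients are symmetric and unimodal. Foata and Strehl \cite{FS1,FS2} explained this by a group action, see also \cite{SWG}.

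The main theorem of Br\"and\'en's paper \cite{Act} concerns a modified form of this action. It says that each orbit in $\sym_n$ satisfies
\begin{equation}\label{main}
W(\Orb(\pi);t)=t^{\peak(\pi)}(1+t)^{n-1-2\peak(\pi)},
\end{equation}
and that the stack-sorting operator is constant on it \cite[Theorem~3.1, Corollary~4.2]{Act}. Hence every invariant set, and in particular the set of $r$-stack sortable permutations, has an expansion of the above kind. This strengthens a theorem of B\'ona \cite{Bona}.

The proof in \cite{Act} follows all letters at once. One needs to know that the generators commute, and that each orbit has exactly one element without double descents. The double ascents of that element are then counted by passing to an alternating permutation. For stack sorting, a second algorithm for the operator is introduced. The argument for \eqref{main} is still the standard one \cite{Survey,Petersen}. A variant transfers the problem to decreasing binary trees, where the action, descents, peaks and stack sorting must each be translated, cf.~\cite{EHR} and \cite[Proposition~3.1]{DefLC}. Defant \cite{Def3} has also obtained the expansion for stack sorting from the theory of valid hook configurations.

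We follow only the greatest letter. An orbit is built from shorter orbits in one of two ways (Lemma~\ref{split}), and these multiply the descent polynomial by $t$ and by $1+t$, respectively. None of the steps listed above is needed. Commutativity and the distinguished element come out afterwards as remarks.

The theorems are Br\"and\'en's, and splitting a word at its greatest letter is an old device. It is the first step in building the decreasing binary tree, so the tree proof is the closest relative of ours. It also gives West's recursion for stack sorting \cite{West}, and B\'ona's proof of symmetry \cite{Bona} uses an involution defined by the same case distinction as ours. What we add is that the orbit itself splits, and that nothing more is required.

The proof of the main theorem occupies Sections~\ref{action} and~\ref{orbits} and quotes no other result. In Section~\ref{stack} we draw the consequences for stack sorting, and show that they can even be obtained without the action. Sections~\ref{patterns}--\ref{even} treat the other applications in \cite{Act}, and Section~\ref{further} records what is left out.

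\section{The Modified Foata-Strehl Action}\label{action}
Let $x$ be a letter of a word $\pi$. Write $\pi=w_1w_2xw_3w_4$, where $w_2xw_3$ is the longest contiguous subword whose greatest letter is $x$. The \emph{hop} of $x$ is
$$
\varphi_x(\pi)=
\begin{cases}
w_1w_3xw_2w_4 & \text{if $w_2$ or $w_3$ is empty},\\
\pi & \text{otherwise}.
\end{cases}
$$
This is the map called $\varphi'_x$ in \cite{Act}. It does not change $w_1$ or $w_4$, so it is an involution. The \emph{orbit} $\Orb(\pi)$ is the set of words reached from $\pi$ by sequences of hops. A set of words is \emph{invariant} if it is closed under hops, that is, if it is a union of orbits.

For sets of words $A$ and $B$ we write $AmB=\{umv: u\in A,\ v\in B\}$, and similarly $Am$ and $mA$.

\begin{lemma}\label{split}
Let $U$ and $V$ be nonempty words with no common letter, and let $m$ be greater than all their letters. Then
\begin{align}
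\Orb(UmV)&=\Orb(U)\,m\,\Orb(V),\label{inner}\\
\Orb(Um)=\Orb(mU)&=\Orb(U)\,m\ \sqcup\ m\,\Orb(U).\label{outer}
\end{align}
\end{lemma}

\begin{proof}
If $x<m$, then the subword $w_2xw_3$ does not contain $m$. So $x$ hops within its own side of $m$, as if the rest of the word were absent. The hop of $m$ fixes a word in which $m$ is an inner letter, and otherwise it moves $m$ to the opposite end.
\end{proof}

\section{Descent Polynomials of Orbits}\label{orbits}
The \emph{stack-sorting operator} $S$ fixes the empty word and satisfies $S(LmR)=S(L)S(R)m$ when $m$ is the greatest letter. If $u$ and $v$ are nonempty and $m$ is the greatest letter, the definitions give
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 & \des & \peak & S\\ \hline
umv & \des(u)+\des(v)+1 & \peak(u)+\peak(v)+1 & S(u)S(v)m\\
um & \des(u) & \peak(u) & S(u)m\\
mu & \des(u)+1 & \peak(u) & S(u)m
\end{array}
\end{equation}

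\begin{theorem}[Br\"and\'en \cite{Act}]\label{orb}
Let $\pi$ be a word of length $n\geq1$ with $k$ peaks. Then $\peak$ and $S$ are constant on $\Orb(\pi)$, and
$$
W(\Orb(\pi);t)=t^k(1+t)^{n-1-2k}.
$$
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $m$ be the greatest letter of $\pi$.

If $\pi=UmV$ with $U$ and $V$ nonempty, use \eqref{inner} and the first row of \eqref{table}. They show that $\peak$ and $S$ are constant on $\Orb(\pi)$, and that
$$
W(\Orb(\pi);t)=t\,W(\Orb(U);t)\,W(\Orb(V);t)=t\cdot t^{k-1}(1+t)^{|U|+|V|-2-2(k-1)}.
$$

If $\pi=Um$ or $\pi=mU$, use \eqref{outer} and the last two rows. These rows agree in the columns of $\peak$ and $S$, so both are constant on $\Orb(\pi)$, and
$$
W(\Orb(\pi);t)=(1+t)\,W(\Orb(U);t)=(1+t)\cdot t^k(1+t)^{n-2-2k}.
$$
In both cases the right side is $t^k(1+t)^{n-1-2k}$.
\end{proof}

\begin{corollary}\label{gamma}
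If $T\subseteq\sym_n$ is invariant, then
$$
W(T;t)=\sum_{i=0}^{\lfloor (n-1)/2\rfloor}b_i(T)\,t^i(1+t)^{n-1-2i}
=\Big(\frac{1+t}{2}\Big)^{n-1}\,\WP\Big(T;\frac{4t}{(1+t)^2}\Big),
$$
where $b_i(T)=2^{-n+1+2i}\,|\{\pi\in T:\peak(\pi)=i\}|$ is a nonnegative integer.
\end{corollary}

\begin{proof}
Setting $t=1$ in Theorem~\ref{orb} shows that an orbit with $i$ peaks has $2^{n-1-2i}$ elements. So $b_i(T)$ is the number of such orbits in $T$. Now sum over the orbits.
\end{proof}

\begin{remark}
Two further facts in \cite{Act} were not used above, but follow at once.

Put $a_0=a_{n+1}=\infty$ and call $a_i$ a \emph{double descent} if $a_{i-1}>a_i>a_{i+1}$. Then $\des-\peak$ is the number of double descents. The coefficient of $t^k$ in Theorem~\ref{orb} is $1$, so exactly one $\hat\pi\in\Orb(\pi)$ has no double descent, and $\des(\hat\pi)=k$.

The hops commute, and so define an action of $\ZZ_2^n$ on $\sym_n$. Indeed, by the proof of Lemma~\ref{split}, $\varphi_m$ commutes with every hop, and so do two hops on opposite sides of $m$ with each other. Two hops on the same side commute by induction.
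\end{remark}

\section{Consequences for Stack Sorting}\label{stack}
For $r\geq1$ let $\sym_n^r=\{\pi\in\sym_n:S^r(\pi)=12\cdots n\}$ be the set of \emph{$r$-stack sortable} permutations.

\begin{corollary}\label{sort}
The formulas of Corollary~\ref{gamma} hold for $T=S^{-1}(A)$, for every $A\subseteq\sym_n$. In particular they hold for $T=\sym_n^r$, and the coefficients of $W(\sym_n^r;t)$ are symmetric and unimodal.
\end{corollary}

\begin{proof}
The set $S^{-1}(A)$ is invariant by Theorem~\ref{orb}, and $\sym_n^r$ is of this form. Each $t^i(1+t)^{n-1-2i}$ is symmetric and unimodal with center $(n-1)/2$.
\end{proof}

\begin{remark}
For these formulas one can dispense with the action. Let $D_w=W(S^{-1}(w);t)$ and $P_w=\WP(S^{-1}(w);z)$. Both equal $1$ if $w$ is a single letter, and both vanish if $w$ does not end with its greatest letter. In the remaining case $w=um$, and the preimages of $w$ are the words $LmR$ with $S(L)S(R)=u$. Hence \eqref{table} gives
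$$
D_{um}=(1+t)D_u+t\sum D_{u'}D_{u''},\qquad P_{um}=2P_u+z\sum P_{u'}P_{u''},
$$
with sums over the factorizations $u=u'u''$ into nonempty words. Put $z=4t/(1+t)^2$ and multiply the second recursion by $((1+t)/2)^{|w|-1}$. It turns into the first, so $D_w=((1+t)/2)^{|w|-1}P_w$. Summed over all $w\in\sym_n$, the first recursion is the classical quadratic recurrence for the Eulerian polynomials.
\end{remark}

\section{Two Generalized Patterns}\label{patterns}
Let $\pb(\pi)$ be the number of pairs $i<j$ with $a_{j+1}<a_i<a_j$, and let $\pa(\pi)$ be the number of pairs $i<j$ with $a_{i-1}<a_j<a_i$.

\begin{theorem}[Br\"and\'en \cite{Act}]
Both $\pb$ and $\pa$ are constant on orbits.
\end{theorem}

\begin{proof}
Let $c_x(w)$ be the number of maximal nonempty contiguous subwords of $w$ with all letters smaller than $x$. Let $m$ be the greatest letter of $LmR$. Then $c_x(LmR)$ is $1$ if $x>m$, and $c_x(L)+c_x(R)$ otherwise. By Lemma~\ref{split} and induction, $c_x$ is constant on orbits.

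An occurrence of $\pb$ in $LmR$ that lies neither in $L$ nor in $R$ consists of a letter $x$ of $L$ and a step in $mR$ from above $x$ to below $x$. There are $c_x(R)$ such steps. This and its mirror image give
\begin{align*}
\pb(LmR)&=\pb(L)+\pb(R)+\sum_{x\in L}c_x(R),\\
\pa(LmR)&=\pa(L)+\pa(R)+\sum_{x\in R}c_x(L).
\end{align*}
The sums vanish if $L$ or $R$ is empty. Now apply Lemma~\ref{split} and induction again.
\end{proof}

Corollary~\ref{gamma} therefore applies to each joint level set of the two statistics. This is the expansion of $\sum_{\pi\in\sym_n}p^{\pa(\pi)}q^{\pb(\pi)}t^{\des(\pi)}$ in \cite[Section~5]{Act}.

\section{Linear Extensions of a Sign-Graded Poset}\label{posets}
Let $P$ be a poset with $p\geq1$ elements and let $\omega:P\to\ZZ$ be injective. Let $\JH(P,\omega)$ be the set of linear extensions of $P$, written as words in the labels, and put $W(P,\omega;t)=W(\JH(P,\omega);t)$.

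Give a cover relation $x\lessdot y$ the sign $+1$ if $\omega(x)<\omega(y)$, and $-1$ otherwise. One calls $(P,\omega)$ \emph{sign-graded of rank $r$} if the signs on every maximal chain sum to $r$. The sum $\rho(x)$ of the signs on a saturated chain from a minimal element to $x$ then depends only on $x$. The labeling is \emph{canonical} if every $x$ has either $\rho(x)=0$ and $\omega(x)<0$, or $\rho(x)=1$ and $\omega(x)>0$.

Suppose that $\omega$ is canonical, and cut $\pi\in\JH(P,\omega)$ into maximal \emph{blocks} of letters of equal sign. The action of \cite[Section~6]{Act} lets each letter hop within its block, with the order of the integers reversed in the positive blocks. Every cover relation joins labels of opposite signs. Hence, as observed there, each block is an antichain, and the action preserves $\JH(P,\omega)$. We write $\pi0$ for $\pi$ followed by the letter $0$.

\begin{theorem}[Br\"and\'en \cite{Act}]\label{poset}
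Let $(P,\omega)$ be canonically labeled of rank $r$, and let $\pi\in\JH(P,\omega)$. Then $i=\peak(\pi0)-r$ is constant on the orbit of $\pi$, and the descent polynomial of this orbit is $t^i(1+t)^{p-r-1-2i}$. Consequently
$$
W(P,\omega;t)=\sum_{i\geq0}a_i\,t^i(1+t)^{p-r-1-2i},
$$
where $a_i=2^{-p+r+1+2i}\,|\{\pi\in\JH(P,\omega):\peak(\pi0)=i+r\}|$ is a nonnegative integer.
\end{theorem}

\begin{proof}
The first block is negative, and the last is positive exactly when $r=1$. So if $s$ descents occur between blocks, there are $2s+1+r$ blocks, of which $s+r$ are positive. Let $K$ be the total number of peaks of the blocks, each taken in its own order.

The orbit of $\pi$ is the product of the orbits of its blocks. Exchanging descents and ascents does not alter the polynomial of Theorem~\ref{orb}, since it is symmetric. Hence $K$ is constant on the orbit, and the descent polynomial is
$$
t^s\cdot t^K(1+t)^{p-(2s+1+r)-2K}.
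$$
A negative block contributes just its own peaks to $\pi0$. A positive block lies between two smaller letters, so it contains one more peak of $\pi 0$ than it has inner local minima. Thus $\peak(\pi0)=K+s+r$, that is, $i=s+K$. The formula for $a_i$ follows as in Corollary~\ref{gamma}.
\end{proof}

Note that $\des(\pi)-i$ is the number of double descents of $0\pi0$. So exactly one element of each orbit has none, and it has $i$ descents. If $r=0$, then $\peak(\pi0)=\peak(\pi)$. If $r=1$, the final $0$ may be replaced by the negative label of a greatest element adjoined to $P$. This gives the forms stated in \cite[Theorems~6.3 and~6.4]{Act}.

The passage to arbitrary labelings is taken from \cite{Sign}, and we include it for completeness. It uses Stanley's formula \cite[Theorem~3.15.8]{EC1},
$$
\sum_{j\geq0}\Omega_\omega(j)t^j=\frac{W(P,\omega;t)}{(1-t)^{p+1}},
$$
where $\Omega_\omega(j)$ counts the maps $f:P\to\{0,\ldots,j\}$ that increase weakly along all covers and strictly along those of sign $-1$.

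\begin{corollary}[Br\"and\'en \cite{Sign}]
If $(P,\omega)$ is sign-graded of rank $r$, then $W(P,\omega;t)$ is a nonnegative integer combination of the polynomials $t^i(1+t)^{p-r-1-2i}$, $0\leq 2i\leq p-r-1$.
\end{corollary}

\begin{proof}
Let $\mu$ be a labeling that is negative where $\rho$ is even and positive where $\rho$ is odd. It is canonical, with rank function $\rho \bmod 2$ and rank $r'=r\bmod 2$.

The substitution $g=2f+\rho$ shows that $\Omega_\omega(j)$ counts the strictly increasing maps $g:P\to\{0,\ldots,2j+r\}$ with $g\equiv\rho\pmod 2$. This holds for all $j\in\ZZ$, both counts being zero when $j<0$. The same applies to $\mu$, so $\Omega_\omega(j)=\Omega_\mu(j+\delta)$ with $\delta=(r-r')/2$. Thus $W(P,\omega;t)=t^{-\delta}W(P,\mu;t)$, and Theorem~\ref{poset} applies. No negative power of $t$ occurs, since the left side is a polynomial and all terms on the right are nonnegative.
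\end{proof}

\section{Counting Vertices of Even Height}\label{even}
Associate a rooted tree to each word as follows. The empty word gives a single root. If $m$ is the greatest letter of $LmR$, take the tree of $L$ and attach the tree of $R$ to it, with the root of the latter becoming a new child of the root. This is the unordered decreasing tree of \cite[Section~7]{Act}. Let $\veh$ be the number of non-root vertices of even height. The heights in the tree of $R$ go up by one, so
\begin{equation}\label{veh}
\veh(LmR)=\veh(L)+|R|-\veh(R).
\end{equation}

\begin{theorem}[Br\"and\'en \cite{Act}]
On every invariant subset of $\sym_n$, the statistics $\veh$ and $\des$ are equidistributed.
\end{theorem}

\begin{proof}
It suffices to treat one orbit, and we use induction on the length. For a single letter both statistics vanish. For a shorter nonempty word $R$, the induction hypothesis and Theorem~\ref{orb} give
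$$
\sum_{\sigma\in\Orb(R)}t^{|R|-\veh(\sigma)}=t^{|R|}\,W(\Orb(R);1/t)=t\,W(\Orb(R);t).
$$
By \eqref{veh}, the generating polynomial of $\veh$ is therefore $t\,W(\Orb(U);t)W(\Orb(V);t)$ on the orbit \eqref{inner}, and $(1+t)W(\Orb(U);t)$ on the orbit \eqref{outer}. These are the descent polynomials found in the proof of Theorem~\ref{orb}.
\end{proof}

\section{Further Directions}\label{further}
We have not reproved the explicit bijections of \cite[Section~7]{Act}, nor the Euler-Mahonian result of \cite[Section~8]{Act}, which does not involve the action. Defant \cite{DefLC} recently proved that the polynomials $D_w$ of Section~\ref{stack} are ultra-log-concave. Our induction does not give this, since log-concavity is not preserved under sums. It would be interesting to find a stronger induction hypothesis that does.

\end{document}
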